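\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3.5cm,bottom=4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\msft}[1]{\M_{\texttt{SFT}}(#1)}
\newcommand{\msof}[1]{\M_{\texttt{SOF}}(#1)}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pos}{pos}

\title{Information obstructions to the simulation of subshifts on groups}
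\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group is self-simulable when each of its effective actions is a factor of a subshift of finite type. The known obstruction is geometric: a recursively presented group is not self-simulable if it is extraterrestrial, that is, if its Cayley graph has cuts which are small compared with what they separate. We construct an infinite, finitely generated and recursively presented group which is neither extraterrestrial nor self-simulable. This answers a question of Barbieri, Blot, Sablik and Salo. The new obstruction comes from applying Shannon's inequalities to many nested cuts at once.

We also show that passing to a subshift of finite type may have to raise the Medvedev degree. There is a sofic $\ZZ^2$-subshift which has a computable configuration, although none of its extensions of finite type has one. This answers a question of Barbieri and Carrasco-Vargas.
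\end{abstract}

\section{Introduction}

Many subshifts of finite type (SFTs) with prescribed behavior are obtained in two steps. One first builds an effective system with the desired property, and then uses a simulation theorem to cover it by an SFT. The method goes back to Hochman~\cite{Hochman} for $\ZZ^d$. It takes its strongest form on the \emph{self-simulable} groups of Barbieri, Sablik and Salo~\cite{BSS}, where every effective action is a factor of an SFT.

Barbieri and Carrasco-Vargas~\cite{BC} applied this method to Medvedev degrees, which measure how hard it is to compute a configuration of a subshift. They showed that on an infinite self-simulable group with decidable word problem, sofic subshifts attain all $\Pi^0_1$ degrees. To turn this into a classification for SFTs on a large class of groups, one needs to know when the method is available, and whether it preserves degrees.

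\begin{problem}
Which finitely generated groups are self-simulable? When a subshift is a factor of an SFT, can the SFT be chosen with the same Medvedev degree?
\end{problem}

\subsubsection*{State of the art}

Products of two nonamenable finitely generated groups are self-simulable, and so are Thompson's $V$ and $\operatorname{SL}_n(\ZZ)$ for $n\geq5$~\cite{BSS}. In the other direction, variants of the mirror shift give effective subshifts which are not sofic on amenable and on multi-ended groups~\cite{ABS}. Barbieri, Blot, Sablik and Salo~\cite{BBSS} isolated the geometry behind these examples. They call a group \emph{extraterrestrial} if its Cayley graph contains certain sparse cuts, named UFOs (Definition~\ref{def:ufo}), and they prove that such a group is not strongly self-simulable. Every failure of self-simulation known to them arises in this way, and they ask whether there is a group which is neither extraterrestrial nor strongly self-simulable. Blot and Salo~\cite{BlotSalo} then proved that there is none in a large class of graph products, which includes all right-angled Artin groups.

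The classes $\msft{G}$ and $\msof{G}$ of degrees of nonempty SFTs and sofic subshifts coincide whenever the former has been computed in the literature. This is the case for $\ZZ^d$~\cite{Simpson}, for virtually polycyclic groups~\cite{BC} and for cocompact Fuchsian groups~\cite{BCT}. Question~6.3 of~\cite{BC} asks whether every sofic subshift has an SFT extension of the same degree.

\subsubsection*{Main results}

We answer both questions. The first result shows that UFOs do not characterize self-simulation.

\begin{theorem}\label{thm:main}
There is an infinite, finitely generated and recursively presented group $G$ which is not extraterrestrial and carries an effective subshift which is not sofic. In particular, $G$ is neither self-simulable nor strongly self-simulable.
\end{theorem}

The group is an explicit extension of a locally finite group by $\ZZ\times F_6\times F_2$, and the subshift is a simple mirror shift. The group stays free of UFOs even if their definition is relaxed in the natural way (Observation~\ref{obs:weak}), so the obstruction is of a different kind.

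An SFT extension of a mirror shift can be seen as a network, with boundedly many bits at each vertex, which certifies that certain distant symbols agree. A cut separating a pair of such symbols must carry their common value. The arguments of~\cite{ABS,BBSS} apply the pigeonhole principle to one cut. In our group the cuts come from the words of a linear code. Every codeword spreads exponentially, and this excludes UFOs (Proposition~\ref{prop:vanishing}). However, one part of the network lies on the cuts of exponentially many families of pairs, and unions of these cuts can be arranged in a nested sequence. The chain rule for entropy then charges all the families to a single copy of the capacity (Proposition~\ref{prop:entropy}).

The idea that entropy inequalities can beat every cut bound comes from network coding, where it gives a constant factor on the graph $K_{3,2}$~\cite{HKL,JVY}. Here the factor has to be unbounded, and the network has to be a Cayley graph. Our code is defined by local checks in the manner of Tanner~\cite{Tanner}.

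The second result shows that the degree cannot always be preserved, even on $\ZZ^2$.

\begin{theorem}\label{thm:degree}
There is a sofic $\ZZ^2$-subshift $Y$ with $m(Y)=0_\M$ such that $m(Z)>0_\M$ for every SFT extension $Z$ of $Y$.
\end{theorem}

Its proof counts the patterns on the boundary of a square, as in the usual proofs that a subshift is not sofic~\cite{KassMadden}. The count now shows that every extension must guess which part of the square to keep track of.

\subsubsection*{Open problems}

Our group is not finitely presented, and we do not know whether a finitely presented example exists. Theorem~\ref{thm:degree} does not decide whether $\msft{G}=\msof{G}$ for all $G$. Neither result bears on the conjectures of~\cite{BC} about groups which are not virtually free. We return to the first two points in Section~\ref{sec:questions}.

\section{Preliminaries}

\subsection{Subshifts and simulation}

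Let $G$ be generated by a finite symmetric set $S$. The Cayley graph has edges $\{g,gs\}$ with $s\in S$, and $B_r$ is the ball of radius $r$ about the identity. For a finite alphabet $\Sigma$, the group acts on $\Sigma^G$ by $(g\omega)(g')=\omega(g^{-1}g')$. A \define{subshift} is a closed invariant subset. It is an \define{SFT} if it is defined by finitely many forbidden patterns, and it is \define{sofic} if it is a topological factor of an SFT, which is then called an \define{SFT extension}.

After a conjugacy, we may assume that an SFT extension is defined by constraints on the edges of the Cayley graph and that the factor map is given by a map between the alphabets. We always do so. A pattern is \define{locally admissible} if it satisfies the constraints on all edges inside its support.

For a recursively presented group, a subshift is \define{effective} if it is defined by a recursively enumerable list of forbidden patterns, with positions written as words in $S$. Such a group is \define{self-simulable} if every action by computable maps on a $\Pi^0_1$ subset of the Cantor space is a factor of an SFT. This coincides with strong self-simulability, and it implies that all effective subshifts are sofic; see~\cite[Section~2]{BBSS}.

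We write $m(X)$ for the Medvedev degree of a subshift $X$. We only use that it is a conjugacy invariant and that $m(X)=0_\M$ exactly when $X$ has a computable configuration~\cite[Section~3]{BC}.

\subsection{Extraterrestrial groups}

\begin{definition}[\cite{BBSS}]\label{def:ufo}
An \define{$(m,k,r)$-UFO} is a triple $(U,F,O)$ of disjoint finite subsets of $G$, with $U$ nonempty, such that:
\begin{enumerate}
\item $|U|\geq m|F|$;
\item there is a bijection from $U$ to $O$ which moves each point by at most $k$;
\item every path from $U$ to $O$ which avoids $F$ has length at least $r$.
\end{enumerate}
The group is \define{extraterrestrial} if for every $m$ there is $k$ such that $(m,k,r)$-UFOs exist for all $r$.
\end{definition}

\subsection{Representations and entropy}

Let $\varrho$ be the right regular representation, $(\varrho(g)\varphi)(g')=\varphi(g'g)$. A unitary representation $\pi$ is \define{tempered} if every element of $\CC[G]$ which acts as a positive operator in $\varrho$ also does so in $\pi$. Ultrapowers of $\varrho$ are tempered. A \define{cocycle} is a map $\beta$ with $\beta(gg')=\beta(g)+\pi(g)\beta(g')$. We write $H^1(G,\pi)=0$ if every cocycle is a coboundary, that is, of the form $g\mapsto\pi(g)\xi-\xi$.

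For random variables with finitely many values, $H(\cdot)$ and $H(\cdot\mid\cdot)$ denote Shannon entropy and conditional entropy in base $2$. We use the chain rule, subadditivity, and the fact that conditioning does not increase entropy.

\section{Construction of the group}\label{sec:group}

Throughout Sections~\ref{sec:group} to~\ref{sec:notsofic} we fix
\[D=24,\qquad b=2D=48,\qquad p=433,\]
and we let $\FF$ be the field with $p$ elements. The letter $q$ ranges over $\{1,\dots,6\}$.

\subsection{The base group}

Let $L=(\bigoplus_{\ZZ}\ZZ/b)\rtimes\ZZ$ be the lamplighter group. We write its elements as $(j,i)$, where $j=(j_m)_{m\in\ZZ}$ is a finitely supported sequence of \define{digits} and $i\in\ZZ$ is the \define{height}. A \define{node} of height $i$ is the class $[j]_i$ of the sequences which agree with $j$ at all positions $m\geq i$. The nodes form a $b$-ary tree $T$ in which the parent of $[j]_i$ is $[j]_{i+1}$. The \define{elder siblings} of $[j]_i$ are the $D$ nodes obtained by subtracting some $c\in\{1,\dots,D\}$ from the digit $j_i$.

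The group $L$ acts transitively on $T$: the element $(j,0)$ adds $j$ to the digits, and $(0,1)$ shifts positions and heights up by one. Let $K=\bigoplus_T\ZZ/D$, with basis $(e_v)_{v\in T}$, and let $W=K\rtimes L$. This group is generated by three elements $\tau,\delta,\varepsilon$, which act on $(\kappa,j,i)\in W$ by right multiplication as follows:
\[\tau \text{ adds $1$ to } i,\qquad \delta\text{ adds $1$ to } j_i,\qquad \varepsilon\text{ adds } e_{[j]_i}\text{ to }\kappa.\]
In particular, the elements $\delta^{-c}\varepsilon\delta^{c}$ with $1\leq c\leq D$ add to $\kappa$ the basis vectors of the elder siblings of $[j]_i$.

Let $F_6$ be free on $f_1,\dots,f_6$, let $F_2$ be free on $h,h'$, and put
\[\Lambda=W\times F_6\times F_2,\]
with the word metric of the generators just named. Elements with trivial $F_2$-coordinate are written $(\kappa,j,i,w)$, where $w\in F_6$.

The subgroup $\Phi=\langle\delta,\varepsilon\rangle\cong\ZZ/D\wr\ZZ/b$ is finite. We call its cosets $\lambda\Phi$ \define{cells}. Within a cell, only the digit $j_i$ and the values of $\kappa$ on the $b$ children of $[j]_{i+1}$ vary.

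\subsection{The code}

As $p-1=9b$, we can fix $\zeta\in\FF^\times$ of order $b$ and elements $\theta_{-1},\theta_0,\theta_1,\dots,\theta_6\in\FF^\times$ in distinct cosets of $\langle\zeta\rangle$. Given a tuple $x=(x_1,\dots,x_6)$ of maps $\Lambda\to\FF$, put
\[y_q(\lambda)=x_q(\lambda\tau f_q).\]
We call $x_q(\lambda)$ the \define{inputs} and $y_q(\lambda)$ the \define{outputs} at $\lambda$. Thus each value of $x$ is an input in one cell and an output in another. The \define{support} of $x$ is the set of points with a nonzero input.

\begin{definition}
The tuple $x$ is a \define{codeword} if there is a map $z\colon\Lambda\to\FF^2$, whose values we call \define{shares}, such that for every $\lambda\in\Lambda$:
\begin{itemize}
\item[(C1)] $z(\lambda\delta^{-c}\varepsilon\delta^c)=z(\lambda)$ for $1\leq c\leq D$;
\item[(C2)] $\sum_{s\in\ZZ/D}z(\lambda\varepsilon^s)=\sum_q x_q(\lambda)\,(1,q)$;
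\item[(C3)] there is a polynomial $P$ over $\FF$ of degree less than $2b$ such that, for all $c\in\ZZ/b$ and all $q$,
\[z(\lambda\delta^c)=\bigl(P(\theta_{-1}\zeta^c),P(\theta_0\zeta^c)\bigr)\quad\text{and}\quad y_q(\lambda\delta^c)=P(\theta_q\zeta^c).\]
\end{itemize}
\end{definition}

Condition (C3) is a Reed--Solomon encoding, and depends only on the orbit $\lambda\langle\delta\rangle$. Any choice of shares on this orbit determines a unique $P$, so the outputs on the orbit are a linear function of the shares. If the shares are not all zero, then $P$ has fewer than $2b$ roots, and more than $4b$ of these $6b$ outputs are nonzero.

Each condition concerns a single cell. Eliminating $z$, we see that the codewords are the solutions of finitely many linear equations and their left translates. Let $A$ be the $\FF$-vector space generated by symbols $a_q(\lambda)$, with these equations as relations. Its linear forms are exactly the codewords, through $x(a_q(\lambda))=x_q(\lambda)$. The group $\Lambda$ acts on $A$ by $\lambda'\cdot a_q(\lambda)=a_q(\lambda'\lambda)$.

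\begin{definition}
We let $G=A\rtimes\Lambda$.
\end{definition}

Elements of $G$ are written $\alpha\lambda$, with $\alpha\in A$ and $\lambda\in\Lambda$. We take as generators those of $\Lambda$, the elements $a_q=a_q(1)$, and their inverses. Note that
\begin{equation}\label{eq:edge}
(\alpha\lambda)\,a_q=(\alpha+a_q(\lambda))\,\lambda,
\end{equation}
whereas the generators of $\Lambda$ do not change $\alpha$.

The group $\Lambda$ has decidable word problem and the relations of $A$ can be enumerated, so $G$ is recursively presented. The kernel of the projection onto $\ZZ\times F_6\times F_2$ is an iterated extension of abelian torsion groups, hence locally finite. It follows that $G$ has asymptotic dimension at most $3$~\cite{DS}.

\subsection{Codewords spread}

\begin{lemma}\label{lem:spread}
Fix a codeword and a cell, and count the nonzero values on this cell of each of the twelve maps $x_1,\dots,x_6,y_1,\dots,y_6$. Each of these numbers is at most half the sum of the other eleven.
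\end{lemma}

\begin{proof}
Write the points of the cell as $(c,\kappa)$, where $c\in\ZZ/b$ is the digit and $\kappa\in(\ZZ/D)^{\ZZ/b}$ lists the coordinates which vary. Denote the basis vectors by $e_c$, and write $|\cdot|$ for the number of nonzero values of a map on the cell. Put
\[\Omega_c=\{\kappa: z(c,\kappa)\neq0\},\qquad \Omega=\bigcup_c\Omega_c.\]
By (C3) we have $|y_q|\leq b|\Omega|$ for each $q$, and $\sum_q|y_q|\geq4b|\Omega|$. This proves the statement for the outputs.

Split $\ZZ/b$ into two intervals of length $D$, and let $I$ be one of them. By (C1), if $c<c'$ in $I$ then $\Omega_{c'}$ is invariant under $e_c$. Let $\Omega'_c$ be the set of points of $\Omega_c$ which lie in no $\Omega_{c'}$ with $c'\in I$ and $c'>c$. Then
\[\Omega_c+\langle e_c\rangle\subset(\Omega'_c+\langle e_c\rangle)\cup\Omega.\]
The sets $\Omega_c'$ with $c\in I$ are disjoint subsets of $\Omega$, so
\[\sum_{c\in I}|\Omega_c+\langle e_c\rangle|\leq\sum_{c\in I}\bigl(D|\Omega'_c|+|\Omega|\bigr)\leq 2D|\Omega|.\]
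Adding over the two intervals, the left side of (C2) is nonzero at no more than $2b|\Omega|$ points of the cell.

At any other point we have $\sum_qx_q\,(1,q)=0$. The vectors $(1,q)$ are pairwise independent, so if one input is nonzero there, then at least two more are. Therefore
\[|x_q|\leq\frac12\sum_{q'\neq q}|x_{q'}|+2b|\Omega|\leq\frac12\sum_{q'\neq q}|x_{q'}|+\frac12\sum_{q'}|y_{q'}|.\qedhere\]
\end{proof}

\subsection{A family of codewords}

For a digit sequence $j$ and $i\geq0$, let $K_i(j)\leq K$ be generated by the vectors $e_v$, where $v$ is one of the following nodes:
\begin{itemize}
\item an elder sibling of $[j]_m$ for some $m\geq0$;
\item the node $[j]_0$;
\item a node $[j]_m$ with $m>i$.
\end{itemize}
For $\kappa\in K$ and $i\geq1$, let $\Lambda_i(\kappa,j)$ be the set of points $(\kappa',j',i,w)$ such that $\kappa'\in\kappa+K_{i-1}(j)$, the sequence $j'$ agrees with $j$ outside the positions $0,\dots,i-1$, and $w$ is a positive word of length $i$ in $f_1,\dots,f_6$.

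\begin{lemma}\label{lem:codewords}
There are $q_*\in\{1,\dots,6\}$ and $c_*\in\ZZ/b$ with the following property. Write $j^*$ for the sequence obtained from $j$ by adding $c_*$ to $j_0$. For all $\kappa$ and $j$ there is a codeword $x$, supported in $\bigcup_{i\geq1}\Lambda_i(\kappa,j)$, such that
\[x_{q_*}(\kappa',j^*,1,f_{q_*})\neq0\quad\text{for all }\kappa'\in\kappa+K_0(j).\]
\end{lemma}

\begin{proof}
Left translation by $(\kappa,j,0,1)$ reduces us to the case $\kappa=0$, $j=0$. Write $K_i=K_i(0)$ and $\sgn(\kappa)=(-1)^{\kappa([0]_0)}$, which makes sense because $D$ is even.

We define $x$ and $z$ by induction on the height. Let $x$ vanish at heights $i\leq0$, and $z$ at heights $i<0$. At height $0$, put $z(\kappa,0,0,1)=(\sgn(\kappa),0)$ for $\kappa\in K_0$, and $z=0$ elsewhere. Once $z$ is known at height $i$, condition (C3) defines the outputs at height $i$, that is, the values of $x$ at height $i+1$. Once $x$ is known at a height $i\geq1$, put
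\[z(\lambda)=\begin{cases}\sum_qx_q(\lambda)\,(1,q)&\text{if the $K$-coordinate of $\lambda$ vanishes at }[0]_i,\\0&\text{otherwise.}\end{cases}\]

Right multiplication by $\delta$ changes only the digit at the current height, and the encoding is linear. So induction gives the following description.
\begin{itemize}
\item At height $i\geq1$, the tuple $x$ is supported in $\Lambda_i(0,0)$. For fixed digits and word, it is a constant multiple of $\sgn(\kappa)$ as $\kappa$ ranges over $K_{i-1}$.
\item At height $i\geq0$, the map $z$ is supported on points with $\kappa\in K_i$, with digits vanishing outside $0,\dots,i-1$, and with a positive word of length $i$. For fixed digits and word, it is a constant multiple of $\sgn(\kappa)$ as $\kappa$ ranges over $K_i$.
\end{itemize}

It remains to check (C1) and (C2) at a point of height $i\geq0$. The moves in these conditions do not change the digits, so both sides vanish unless the node of the point is $[0]_i$. In that case the moves in (C1) add vectors of elder siblings of $[0]_i$, which preserve $K_i$ and $\sgn$. The move $\varepsilon$ in (C2) adds $e_{[0]_i}$. If $i=0$, the signs cancel and both sides are zero. If $i\geq1$, this move preserves $K_{i-1}$ and $\sgn$, hence the inputs, and exactly one point of the $\varepsilon$-orbit has $K$-coordinate vanishing at $[0]_i$. So (C2) holds.

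Finally, the shares on the orbit $\langle\delta\rangle$ of the identity are not all zero, so some output $y_{q_*}(\delta^{c_*})=x_{q_*}(0,0^*,1,f_{q_*})$ is nonzero. By the description above, the same holds when $\kappa=0$ is replaced by any element of $K_0$.
\end{proof}

\section{The group is not extraterrestrial}\label{sec:notET}

\subsection{UFOs and cocycles}

The next lemma holds for any group. It takes a limit of approximate cocycles, as in~\cite{Shalom}.

\begin{lemma}\label{lem:cocycle}
Let $\Gamma$ be a finitely generated nonamenable group. If $H^1(\Gamma,\pi)=0$ for every tempered $\pi$, then $\Gamma$ is not extraterrestrial.
\end{lemma}

\begin{proof}
Let $S$ be a finite symmetric generating set. By nonamenability there is $C$ such that $\|\xi\|^2\leq C\sum_{s\in S}\|\pi(s)\xi-\xi\|^2$ in every tempered representation. Suppose that $(m,k,r)$-UFOs exist for all $r$. We show that $m\leq16C|S|$.

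Given an integer $t\geq1$, take such a UFO $(U,F,O)$ with $r>m|B_{2t+1}|$. For $0\leq\ell<r$, let $\Omega_\ell$ be the set of points joined to $U$ by a path of length at most $\ell$ which avoids $F$. It contains $U$ and misses $O$. The sets $\Omega_{\ell+1}\setminus\Omega_\ell$ are disjoint, so for some $\ell\leq r-2$ this difference has at most $|U|/m$ points in $UB_{2t+1}$. Let $f$ be the indicator function of this $\Omega_\ell$. An edge leaving $\Omega_\ell$ ends in $F$ or in $\Omega_{\ell+1}\setminus\Omega_\ell$. Hence
\begin{equation}\label{eq:energy}
\sum_{s\in S}\ \sum_{g\in UB_{2t}}|f(gs)-f(g)|^2\leq\frac{4|S|\,|U|}{m}.
\end{equation}
Put $\psi(g)=\max\{0,1-d(g,U)/t\}$ and
\[\beta_t(g)=|U|^{-1/2}\,\psi\cdot(\varrho(g)f-f)\in\ell^2(\Gamma).\]
By \eqref{eq:energy} and the triangle inequality, for fixed $g$ the norm of $|U|^{-1/2}(\varrho(g)f-f)$ on the ball of radius $3t/2$ about $U$ stays bounded as $t\to\infty$. So $\beta_t(g)$ is bounded. Moreover,
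\[\beta_t(gg')-\beta_t(g)-\varrho(g)\beta_t(g')=|U|^{-1/2}\,(\psi-\varrho(g)\psi)\cdot\varrho(g)(\varrho(g')f-f).\]
This tends to $0$ in norm, since $\psi-\varrho(g)\psi$ is bounded by $|g|/t$ and supported within distance $t+|g|$ of $U$.

Thus the $\beta_t$ define a cocycle $\beta$ in the ultrapower $\pi$ of $\varrho$ along a nonprincipal ultrafilter, and $\sum_s\|\beta(s)\|^2\leq4|S|/m$. By hypothesis $\beta(g)=\pi(g)\xi-\xi$ for some $\xi$, and then $\|\xi\|^2\leq4C|S|/m$. Let $(\varphi_t)$ represent $\xi$.

Write the bijection $U\to O$ as $u\mapsto ug_u$ with $g_u\in B_k$. The vector $(\beta_t(g_u)(u))_{u\in U}$ has all its entries equal to $-|U|^{-1/2}$, so its norm is $1$. The vector $(\varphi_t(ug_u)-\varphi_t(u))_{u\in U}$ has norm at most $2\|\varphi_t\|$. The squared distance between the two is at most
\[\sum_{g\in B_k}\|\beta_t(g)-(\varrho(g)\varphi_t-\varphi_t)\|^2,\]
which tends to $0$ along the ultrafilter. So $1\leq2\|\xi\|$, which gives $m\leq16C|S|$.
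\end{proof}

\subsection{Vanishing of cohomology}

Let $R\subset\Lambda$ be the finite symmetric set $\bigcup_q\Phi(\tau f_q)^{\pm1}\Phi$. Given a codeword $x$, call a cell \define{active} if one of its inputs or outputs is nonzero. Let $\mathcal{A}_x\subset\Lambda$ be the union of the active cells, viewed as a graph in which $\lambda$ and $\lambda'$ are adjacent when $\lambda^{-1}\lambda'\in R$.

\begin{lemma}\label{lem:cheeger}
For every codeword $x$, every finite set $\Omega\subset\mathcal{A}_x$ has at least $|\Omega|/|\Phi|^2$ boundary edges in $\mathcal{A}_x$.
\end{lemma}

\begin{proof}
Form a multigraph on the active cells, with one edge for each nonzero value of $x$, joining the cell where it is an output to the cell where it is an input. Each cell lies over a vertex $w$ of the Cayley tree of $F_6$. Its inputs $x_q$ lie over the edge $\{w,wf_q^{-1}\}$ and its outputs $y_q$ over $\{w,wf_q\}$. These are twelve distinct edges of the tree.

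Orient the tree away from the identity, and orient the multigraph accordingly. At most one of the twelve edges points towards $w$. By Lemma~\ref{lem:spread}, the indegree of an active cell is at most half its outdegree, so the outdegree exceeds the indegree by at least $1$. Summing, any set of $n$ active cells is left by at least $n$ edges.

Apply this to the cells which meet $\Omega$, of which there are at least $|\Omega|/|\Phi|$. Two cells are joined by at most $|\Phi|$ edges. We get at least $|\Omega|/|\Phi|^2$ pairs of adjacent active cells, one meeting $\Omega$ and one missing it. All points of one cell in such a pair are adjacent in $\mathcal{A}_x$ to all points of the other, so each pair gives its own boundary edge of $\Omega$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
We have $H^1(G,\pi)=0$ for every tempered representation $\pi$ of $G$. Consequently, $G$ is not extraterrestrial.
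\end{proposition}

\begin{proof}
Let $\beta$ be a cocycle. We omit $\pi$ from the notation when elements of $\CC[G]$ act on vectors.

\emph{Step 1: the restriction to $\Lambda$.} Let $Q$ be the average of $h^{\pm1},h'^{\pm1}$, and let $\xi_0$ be the average of $\beta$ over these four elements. As $F_2$ is nonamenable and $\pi$ is tempered, $1-Q$ acts invertibly. If $\lambda\in W\times F_6$ and $g\in F_2$, then $\lambda$ and $g$ commute, so
\begin{equation}\label{eq:commute}
(1-g)\beta(\lambda)=(1-\lambda)\beta(g).
\end{equation}
Averaging over $g$ gives $\beta(\lambda)=(1-\lambda)(1-Q)^{-1}\xi_0$. After subtracting a coboundary, we may assume that $\beta$ vanishes on $W\times F_6$. Then \eqref{eq:commute} shows that $\beta(g)$ is fixed by the nonamenable group $F_6$, so it is zero. Thus $\beta$ vanishes on $\Lambda$.

\emph{Step 2: a vector in the kernel of a Laplacian.} Let $A_1\leq A$ be the finite group generated by the elements $a_q(\phi)$ and $a_q(\phi\tau f_q)$ with $\phi\in\Phi$. In $\CC[G]$, put
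\[\Pi=1-\frac1{|A_1|}\sum_{\alpha\in A_1}\alpha,\qquad\Pi_\lambda=\lambda\Pi\lambda^{-1},\qquad\Delta=\sum_{\lambda\in R}(\Pi_\lambda\Pi-\Pi\lambda\Pi).\]
The $\Pi_\lambda$ are commuting projections, because $A$ is abelian.

On a finite subgroup, $\beta$ has the form $\alpha\mapsto\eta-\alpha\eta$, where $\eta$ is the average of $\beta$ over that subgroup. Let $\xi$ be the average of $\beta$ over $A_1$. Since $\beta$ vanishes on $\Lambda$, its average over $\lambda A_1\lambda^{-1}$ is $\lambda\xi$. Take $\eta$ for the finite group generated by $A_1$ and $\lambda A_1\lambda^{-1}$. Averaging $\eta-\alpha\eta$ over each of these two subgroups gives $\xi=\Pi\eta$ and $\lambda\xi=\Pi_\lambda\eta$. Hence $\Pi\xi=\xi$ and $\Pi\lambda\xi=\Pi_\lambda\xi$. It follows that $\Delta\xi=0$.

\emph{Step 3: a spectral gap.} The Pontryagin dual of $A$ is the compact group $\mathcal{X}$ of codewords. The Fourier transform in the variable $\alpha$ identifies $\ell^2(G)$ with $L^2(\mathcal{X};\ell^2(\Lambda))$. On the fiber over $x$, the group $\Lambda$ acts by right translation, and $\alpha\in A$ acts at the point $\lambda$ as multiplication by $\exp(2\pi i\,x(\lambda\cdot\alpha)/p)$.

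Now $x$ is nonzero on $\lambda A_1\lambda^{-1}$ exactly when the cell $\lambda\Phi$ is active. So $\Pi$ acts on this fiber as multiplication by the indicator of $\mathcal{A}_x$, and $\Delta$ acts as the combinatorial Laplacian of the graph $\mathcal{A}_x$, extended by zero. This graph has degree at most $|R|$. By Lemma~\ref{lem:cheeger} and Cheeger's inequality~\cite{Dodziuk}, its Laplacian is bounded below by $c_0=1/(2|R||\Phi|^4)$. Thus $\Delta-c_0\Pi$ is positive in $\varrho$, and hence in $\pi$.

Therefore $0=\langle\Delta\xi,\xi\rangle\geq c_0\|\xi\|^2$. So $\xi=0$, and $\beta$ vanishes on $A_1$. As $A_1$ and $\Lambda$ generate $G$, we get $\beta=0$. The last assertion follows from Lemma~\ref{lem:cocycle}.
\end{proof}

\section{The group is not self-simulable}\label{sec:notsofic}

\subsection{A mirror shift}

Let $a=a_{q_*}$, with $q_*$ as in Lemma~\ref{lem:codewords}. That lemma shows that $a$ is nonzero, so all the elements $a_{q_*}(\lambda)$ have order $p$.

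\begin{definition}
Consider configurations on $G$ in which each point carries a bit and may also carry a mark. The subshift $X$ consists of those in which, for every marked $g$ and every $i\geq1$, the bits at $gh^i$ and $gah^i$ are equal.
\end{definition}

This subshift is effective. Suppose, towards a contradiction, that it has an SFT extension $Z\subset\Sigma^G$. We first express this assumption in terms of entropy.

\begin{lemma}\label{lem:determine}
For every $N\geq1$ there is $\rho$ with the following property. For every finite set $\Lambda_0\subset W\times F_6$ there are random variables $(M_\lambda)_{\lambda\in\Lambda_0}$ and $(V_\lambda)_{\lambda\in\Lambda}$, and numbers $\mu,\mu'$ with $\mu>0$ and $\mu'/\mu=p\log_2|\Sigma|/N$, such that:
\begin{enumerate}
\item the $M_\lambda$ are independent and $H(M_\lambda)=\mu$;
\item $H(V_\lambda)\leq\mu'$ for all $\lambda$;
\item if $\lambda\in\Lambda_0$ and $x$ is a codeword with $x_{q_*}(\lambda)\neq0$, then $M_\lambda$ is a function of the variables $V_{\lambda'}$ with $\lambda'$ in the support of $x$ and $d(\lambda,\lambda')\leq\rho$.
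\end{enumerate}
\end{lemma}

\begin{proof}
By compactness there is $\rho>N$ such that every locally admissible pattern on $B_\rho$ whose image is marked at the identity has equal bits at $h^i$ and $ah^i$ for $1\leq i\leq N$.

Let $A_0\leq A$ be the finite group generated by all $a_q(\lambda')$ with $\lambda'$ within distance $\rho$ of $\Lambda_0$. We define a random configuration of $X$. Mark the points $\alpha\lambda$ with $\alpha\in A_0$ and $\lambda\in\Lambda_0$. For each $\lambda\in\Lambda_0$, each $1\leq i\leq N$ and each coset of $\langle a_{q_*}(\lambda)\rangle$ in $A_0$, draw an independent uniform bit, and write it at the points $\alpha\lambda h^i$ with $\alpha$ in that coset. The points $\lambda h^i$ are pairwise distinct, so there is no conflict. Set all other bits to $0$. By \eqref{eq:edge} the result lies in $X$.

Let $M_\lambda$ be the tuple of bits drawn for $\lambda$. For each outcome fix a preimage $\omega\in Z$, and let $V_\lambda$ be the restriction of $\omega$ to $A_0\lambda$. The first two items hold with $\mu=N|A_0|/p$ and $\mu'=|A_0|\log_2|\Sigma|$.

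For the third, let $\omega,\omega'$ come from two outcomes on which the listed variables agree. Let $g=\alpha\lambda$ with $\alpha\in A_0$. Every point of $gB_\rho$ has the form $\alpha'\lambda'$ with $\alpha'\in A_0$ and $d(\lambda,\lambda')\leq\rho$. Define a pattern on $gB_\rho$ by using $\omega$ where $x(\alpha')=x(\alpha)$, and $\omega'$ elsewhere.

By \eqref{eq:edge}, an edge between the two parts has both endpoints in $A_0\lambda'$ for some $\lambda'$ in the support of $x$. There $\omega$ and $\omega'$ agree, so the pattern is locally admissible. Its image is marked at $g$. The point $gh^i$ is in the first part and $gah^i$ is in the second, since $x_{q_*}(\lambda)\neq0$. So for $1\leq i\leq N$, the bit of $\omega$ at $gh^i$ equals the bit of $\omega'$ at $gah^i$, which equals the bit of $\omega'$ at $gh^i$. As $\alpha$ was arbitrary, the two outcomes have the same value of $M_\lambda$.
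\end{proof}

\subsection{Nested cuts}

Given $\rho$, let $n=\rho+1$. Let $J$ be the set of the $D^n$ digit sequences with $j_m\in\{D,\dots,2D-1\}$ for $1\leq m\leq n$ and $j_m=0$ otherwise. Order it lexicographically, with $j_n$ as the most significant digit. Let $T_n$ be the finite set of descendants of $[0]_{n+1}$ with heights in $\{0,\dots,n\}$, and let $K^{(n)}\leq K$ be generated by the $e_v$ with $v\in T_n$. Put
\[\Lambda_0=\{(\kappa,j^*,1,f_{q_*}):\kappa\in K^{(n)},\ j\in J\},\]
and write $M_{\kappa,j}$ for the variable indexed by $(\kappa,j^*,1,f_{q_*})$.

\begin{proposition}\label{prop:entropy}
If random variables satisfy the three items of Lemma~\ref{lem:determine} for this set $\Lambda_0$, then $\mu\leq576\,\mu'$.
\end{proposition}

\begin{proof}
\emph{Step 1: earlier and current nodes.} For $j\in J$ and $1\leq i\leq n$, let $C_i(j)$ be generated by $e_{[j]_i},\dots,e_{[j]_n}$. Let $E(j)$ be generated by the $e_v$, where $v\in T_n$ either has height $0$, or has the form $[j']_m$ with $m\geq1$ and $(j'_n,\dots,j'_m)$ lexicographically smaller than $(j_n,\dots,j_m)$. Here digits are read in $\{0,\dots,b-1\}$. Then:
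\begin{itemize}
\item[(a)] $E(j)\subset E(j')$ whenever $j<j'$;
\item[(b)] $E(j)\cap C_1(j)=0$;
\item[(c)] an element of $K_{i-1}(j)$ supported on nodes of height at most $n$ lies in $E(j)+C_i(j)$.
\end{itemize}
For (c), note that $j_m\geq D$ for $1\leq m\leq n$, so the elder siblings of $[j]_m$ do precede it.

\emph{Step 2: grouping the variables.} Let $v=[j]_i$ with $j\in J$ and $1\leq i\leq n$. For $\kappa\in K^{(n)}$, let $V_v(\kappa)$ be the tuple of the variables $V_\lambda$ with $\lambda=(\kappa',j',i,w)$, where $\kappa'\in\kappa+C_i(j)$, the sequence $j'$ agrees with $j$ outside $0,\dots,i-1$, and $w$ is a positive word of length $i$. This depends on $j$ only through $v$. The number of entries is
\[s(v)=D^{n-i+1}(6b)^i.\]
Let $\mathcal{V}_j(\kappa)$ be the tuple of all $V_{[j]_i}(\kappa')$ with $1\leq i\leq n$ and $\kappa'\in\kappa+E(j)$.

We claim that $\mathcal{V}_j(\kappa)$ determines $M_{\kappa'',j}$ for every $\kappa''\in\kappa+E(j)+C_1(j)$. Choose $\kappa'\in\kappa+E(j)$ with $\kappa''\in\kappa'+C_1(j)$, and let $x$ be the codeword given by Lemma~\ref{lem:codewords} for $(\kappa',j)$. As $C_1(j)\subset K_0(j)$, the map $x_{q_*}$ is nonzero at the point which indexes $M_{\kappa'',j}$. So this variable is determined by the $V_\lambda$ with $\lambda$ in the support of $x$ and within distance $\rho$ of that point.

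Such a $\lambda$ has height $i\leq n$ and lies in $\Lambda_i(\kappa',j)$. Its $K$-coordinate differs from $\kappa''$, and hence from $\kappa'$, only at nodes of height at most $n$. By (c) this coordinate lies in $\kappa+E(j)+C_i(j)$. Thus $V_\lambda$ is an entry of $\mathcal{V}_j(\kappa)$, which proves the claim.

\emph{Step 3: the chain rule.} Let $M_{<j}$ be the tuple of all $M_{\kappa,j'}$ with $j'<j$, and define $M_{\leq j}$ likewise. With $\mathbb{E}_\kappa$ denoting the average over $K^{(n)}$, put
\[H_j=\frac{\mathbb{E}_\kappa H(\mathcal{V}_j(\kappa)\mid M_{<j})}{|E(j)|},\qquad H_j^+=\frac{\mathbb{E}_\kappa H(\mathcal{V}_j(\kappa)\mid M_{\leq j})}{|E(j)|}.\]
By the claim and (b), the tuple $\mathcal{V}_j(\kappa)$ determines $|E(j)|D^n$ of the variables $M_{\cdot,j}$. These are independent of each other and of $M_{<j}$. The chain rule gives
\begin{equation}\label{eq:gain}
H_j\geq D^n\mu+H_j^+.
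\end{equation}

Let $j'$ be the successor of $j$ in $J$, so that $M_{<j'}=M_{\leq j}$. Say that a node $[j']_i$ with $1\leq i\leq n$ is \emph{new at $j'$} if it differs from $[j]_i$. By (a), the set $\kappa+E(j')$ is a union of $|E(j')|/|E(j)|$ cosets $\kappa+\kappa_\ell+E(j)$, with representatives $\kappa_\ell$ independent of $\kappa$. The components $V_v(\kappa')$ of $\mathcal{V}_{j'}(\kappa)$ with $v$ not new all occur in the tuples $\mathcal{V}_j(\kappa+\kappa_\ell)$. Each new $v$ contributes $|E(j')|$ further components, of entropy at most $s(v)\mu'$ each. By subadditivity,
\[H(\mathcal{V}_{j'}(\kappa)\mid M_{\leq j})\leq\sum_\ell H(\mathcal{V}_j(\kappa+\kappa_\ell)\mid M_{\leq j})+|E(j')|\,\mu'\sum_{v\text{ new at }j'}s(v).\]
Averaging over $\kappa$ and dividing by $|E(j')|$, we obtain
\begin{equation}\label{eq:cost}
H_{j'}\leq H_j^++\mu'\sum_{v\text{ new at }j'}s(v).
\end{equation}
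For the first element of $J$, we declare all its nodes of heights $1,\dots,n$ new. Then \eqref{eq:cost} holds for it without the term $H_j^+$.

\emph{Step 4: summation.} The elements of $J$ below a given node form an interval, so each node is new at most once. At height $i$ there are $D^{n-i+1}$ nodes to consider. Adding \eqref{eq:gain} and \eqref{eq:cost} over $J$, and using that the last $H_j^+$ is nonnegative, we get
\[D^{2n}\mu\leq\mu'\sum_{i=1}^nD^{2(n-i+1)}(6b)^i=\mu'D^{2n}\cdot6b\sum_{i=1}^n\Bigl(\frac{6b}{D^2}\Bigr)^{i-1}.\]
Since $6b=288$ and $D^2=576$, the right side is at most $576\,\mu'D^{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Section~\ref{sec:group} that $G$ is finitely generated and recursively presented. By Proposition~\ref{prop:vanishing} it is not extraterrestrial. If the effective subshift $X$ had an SFT extension with alphabet $\Sigma$, then Lemma~\ref{lem:determine} and Proposition~\ref{prop:entropy} would give $N\leq576\,p\log_2|\Sigma|$ for every $N$. So $X$ is not sofic.
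\end{proof}

\section{Medvedev degrees of SFT extensions}\label{sec:degree}

We now prove Theorem~\ref{thm:degree}. This section is independent of the previous three. We use two known results.
\begin{itemize}
\item If $C$ is an effective $\ZZ$-subshift, then the $\ZZ^2$-subshift of configurations which are constant along columns and whose rows lie in $C$ is sofic~\cite{AS,DRS}.
\item The $\ZZ^2$-subshift generated by a deterministic $2\times2$ substitution is sofic~\cite{Mozes}.
\end{itemize}

\subsection{The sofic subshift}

Let $\nu$ be the $2$-adic valuation, and put $w_n=4^n$. A nonzero $2$-adic integer can be written $u=2^n(2u'+1)$, and we call $n=\nu(u)$ its \define{level}. The first $2n$ binary digits of $u'$ give its \define{position} $\pos(u)\in\{0,\dots,w_n-1\}$. We arrange the next $w_n^2$ digits in a binary $w_n\times w_n$ matrix $M(u)$. If $\alpha$ is a $2$-adic integer, the elements of level $n$ in $\alpha+\ZZ$ come in runs with positions $0,\dots,w_n-1$. The matrix is constant on each run, and every matrix occurs.

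Consider the substitution on $\{0,1\}^2\times\{-,0,+\}$ which replaces $(s,t,\epsilon)$ by the block with symbols
\[(1-s,1-t,\epsilon),\quad(0,1-t,-),\quad(1-s,0,+),\quad(0,0,0)\]
at $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ respectively. Let $\mathcal{S}$ be the subshift it generates. By induction on the iterates and compactness, every $\sigma\in\mathcal{S}$ has $2$-adic parameters $\alpha,\beta$ such that
\begin{equation}\label{eq:skeleton}
\sigma(x,y)=\bigl(\nu(x+\alpha)\bmod2,\ \nu(y+\beta)\bmod2,\ \sgn(\nu(x+\alpha)-\nu(y+\beta))\bigr)
\end{equation}
whenever $x+\alpha\neq0$ and $y+\beta\neq0$, and all parameters occur.

If $\alpha\neq\alpha'$, the parities of $\nu(x+\alpha)$ and $\nu(x+\alpha')$ differ for infinitely many $x$. So the parameters are unique and do not change when $\sigma$ is modified on a finite set. By effective compactness they are computable from $\sigma$.

Let $(\varphi_n)$ enumerate the partial computable functions. Let $P$ be the nonempty $\Pi^0_1$ set of sequences $\gamma\in\prod_n\{0,\dots,w_n-1\}$ such that $\gamma(n)=\varphi_n(n)$ whenever the latter is defined and less than $w_n$. Let $\bar\gamma$ be the binary sequence obtained by concatenating the $2n$-digit expansions of the $\gamma(n)$.

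Define $C\subset(\{0,1\}^3)^\ZZ$ as the set of sequences for which there are $\alpha$ and $\gamma\in P$ such that, whenever $u=x+\alpha$ has finite level $n$, the symbol at $x$ is
\[\bigl(n\bmod2,\ \bar\gamma_n,\ M(u)_{\gamma(n),\pos(u)}\bigr).\]
Define $C'$ in the same way, except that the third entry is $1$ if $\pos(u)=\gamma(n)$ and $0$ otherwise. Both are shift-invariant projections of $\Pi^0_1$ subsets of a Cantor space, so they are effective subshifts.

Consider configurations with four layers: an element $\sigma$ of $\mathcal{S}$, a sequence of $C$ repeated along columns, a sequence of $C'$ repeated along rows, and arbitrary bits. At every site we require:
\begin{enumerate}
\item the first entries of the column and row layers are the first two entries of $\sigma$;
\item if the last entry of $\sigma$ is $0$, the second entries of the column and row layers agree;
\item if moreover the third entry of the row layer is $1$, the bit equals the third entry of the column layer.
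\end{enumerate}
These rules define a sofic subshift. We let $Y$ be its image under the map which keeps only $\sigma$ and the bits, so $Y$ is sofic too.

A \define{board} of level $n$ is the $w_n\times w_n$ array of sites where a run of columns of level $n$ meets a run of rows of level $n$. Its \define{matrix} is the matrix of its columns. By the first rule the layers have matching parameters, and by the second they use the same $\gamma$. The third then says that on each board of level $n$, the bits in row $\gamma(n)$ form row $\gamma(n)$ of its matrix. In particular:
\begin{equation}\label{eq:forced}
\begin{gathered}
\text{if $\varphi_n(n)=j<w_n$, then in every configuration of $Y$,}\\
\text{each board of level $n$ agrees with its matrix in row $j$.}
\end{gathered}
\end{equation}

\subsection{Its extensions}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Take $\alpha=\beta=1/3$, so that \eqref{eq:skeleton} defines $\sigma$ everywhere. Fill each board with its matrix, and set all other bits to $0$. This configuration is computable, and it satisfies the three rules for any choice of $\gamma\in P$. Thus $m(Y)=0_\M$.

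Now let $Z\subset\Sigma^{\ZZ^2}$ be an SFT extension of $Y$, and suppose that $\omega\in Z$ is computable. Then we can compute the boards of its image and their matrices. Enclose each board of level $n$ in the interior of a square of side $2^{n+1}w_n+2$, always in the same relative position. Say that row $j$ of the board is \emph{forced} if every locally admissible pattern on the square which agrees with $\omega$ on the border produces, in row $j$ of the board, row $j$ of its matrix. This property is decidable.

Any such pattern can be pasted into $\omega$. The result lies in $Z$, and its image has the same parameters $\alpha,\beta$. By \eqref{eq:forced}, if $\varphi_n(n)=j<w_n$ then row $j$ is forced on every board of level $n$.

If all rows of a board are forced, then the pattern of $\omega$ on the border determines the matrix. There are $2^{O(8^n)}$ border patterns and $2^{16^n}$ matrices, and every matrix occurs. So for all large $n$, some board of level $n$ has a row which is not forced. Search for one, and let $g(n)<w_n$ be the index of that row. Extend $g$ by $0$ on the remaining small values of $n$.

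Then $g$ is a total computable function, and for all large $n$ we do not have $\varphi_n(n)=g(n)$. This is absurd, since $g=\varphi_n$ for infinitely many $n$. Hence $m(Z)>0_\M$.
\end{proof}

\section{Further remarks and questions}\label{sec:questions}

\subsection{Weaker notions of UFO}

One might try to repair the geometric criterion by asking less of a cut. Say that a triple is a \define{weak UFO} if the third condition of Definition~\ref{def:ufo} is only imposed on paths from a point of $U$ to its own partner in $O$. This does not help.

\begin{observation}\label{obs:weak}
Let $\Gamma$ have asymptotic dimension at most $d<\infty$. If for every $m$ there is $k$ such that weak $(m,k,r)$-UFOs exist for all $r$, then $\Gamma$ is extraterrestrial. In particular, the group of Theorem~\ref{thm:main} does not have this weaker property either.
\end{observation}

\begin{proof}
Given $m$, take $k$ for the value $4(d+1)m$. Given $r$, cover $\Gamma$ by $d+1$ families of uniformly bounded sets, such that distinct members of a family are at distance greater than $2(r+k)+1$. Let $N$ bound the size of their $(r+k)$-neighborhoods, and take a weak $(4(d+1)m,k,N)$-UFO $(U,F,O)$.

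One family covers at least $|U|/(d+1)$ points of $U$. Remove $F$ from the union of the $(r+k)$-neighborhoods of its members. The connected components of what remains have at most $N$ points, so each covered point lies in a different component from its partner. Color the components red or blue at random. For some coloring, at least a quarter of the covered points are red and have a blue partner. A path of length less than $r$ which starts at one of them and avoids $F$ stays in a red component. So these pairs and $F$ form an $(m,k,r)$-UFO.
\end{proof}

\subsection{Finitely presented groups}

The group $G$ retracts onto the lamplighter group $L$, so it is not finitely presented. Proposition~\ref{prop:entropy} relies on the finite subgroups $K^{(n)}$, whose order is doubly exponential in the radius $\rho$, and it is not clear how to keep them in a finitely presented group.

\begin{question}
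Is every infinite finitely presented group either extraterrestrial or self-simulable?
\end{question}

\subsection{Degrees of SFTs and of sofic subshifts}

On $\ZZ^2$, both SFTs and sofic subshifts attain all $\Pi^0_1$ degrees~\cite{Simpson}. Theorem~\ref{thm:degree} shows that this equality cannot be obtained by lifting one subshift at a time. The second half of~\cite[Question~6.3]{BC} is not settled by it.

\begin{question}
Is there a finitely generated group $G$ with decidable word problem such that $\msft{G}\neq\msof{G}$?
\end{question}

\end{document}
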